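# Improved Ising Models on the Affine Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupling rule $\sinh 2K=\ell^*/\ell$ of Brower and Owen restores rotational symmetry in the continuum limit of the triangular Ising model, with corrections that are generically quadratic in the lattice spacing. We show that the same rule can remove these corrections to any order. For every modular parameter $\tau$ and every $n$, we construct periodic nearest-neighbor ferromagnetic couplings on the triangular graph with the following property. The torus partition function and the two-point function of a finitely smeared spin agree with the $c=1/2$ conformal field theory up to the power $2n$ of the lattice spacing. The unit cell has $O(n^2)$ spins, which is optimal for this rule. On more general planar graphs the bare spin correlation can also be made isotropic to this accuracy, and the optimal cell then has of order $n^4$ spins.

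## 1 Introduction

Few lattice models are understood as well as the 2d Ising model. It is therefore a natural place to ask how closely a lattice can imitate a conformal field theory (CFT). Brower and Owen [1] found that the triangular model with three couplings is critical and rotationally symmetric at long distances when

$$\sinh 2K=\ell^*/\ell . \tag{1}$$

Here $\ell$ is the length of a bond and $\ell^*$ is the distance between the circumcenters of its two faces. They checked numerically that this gives the $c=1/2$ CFT on a torus with general modular parameter $\tau$.

Equation (1) is the geometric form of Baxter's critical Z-invariant couplings [2, 3], and it applies to any tiling by unit rhombi. For such graphs with bounded angles, Chelkak, Izyurov and Mahfouf [4] proved that $\langle s_0s_x\rangle\sim\mathcal C|x|^{-1/4}$ with $\mathcal C=2^{1/3}e^{3\zeta'(-1)}$. Convergence of spin correlations is also known on all critical doubly periodic graphs [5] and on the torus [6].

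These results concern the leading order. Take the lattice of [1] built from a non-obtuse triangle with vertices $z_1,z_2,z_3$ on the unit circle, and let $e_1,e_2,e_3$ be their elementary symmetric functions. We will find

$$\frac{\langle s_0s_x\rangle}{\mathcal C|x|^{-1/4}}=1-\frac1{64|x|^2}-\frac3{64}\operatorname{Re}\left(\frac{e_1^2-e_2}{x^2}+\frac{e_1e_3\,\bar x}{x^3}\right)+O(|x|^{-4}). \tag{2}$$

The term with $e_1e_3$ cannot be removed by smearing the spin. It vanishes only for the equilateral triangle, where a similar term survives at order $|x|^{-4}$. All three couplings have already been spent on criticality and on $\tau$.

Here we keep the rule (1) and let the geometry vary periodically. By a *lattice* we mean a periodic rhombic tiling with the couplings (1) and periods $\Lambda\propto\mathbb Z+\tau\mathbb Z$. We call it **improved to order $n$** if some finite real combination $S_x=\sum_v w_v s_{x+v}$ satisfies

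$$\langle S_0S_x\rangle=|x|^{-1/4}\left(1+O(|x|^{-2n})\right),\qquad x\in\Lambda . \tag{3}$$

We call it **isotropic to order $n$** if $|x|^{1/4}\langle s_0s_x\rangle$, for $x\in\Lambda$, is a polynomial in $1/|x|$ up to $O(|x|^{-2n})$. This turns out to be the stronger condition. The lattices of [1] are improved only to order 1, or to order 2 in the equilateral case. We prove three results.

**I. Improvement to any order.** For every $\tau$ in the upper half plane and every $n$, the triangular graph carries $Q\times Q$ periodic ferromagnetic couplings (1), with modulus $\tau$ and $Q\le C(\tau)n$, that are improved to order $n$. Conversely, every lattice of modulus $\tau$ that is improved to order $n$ has at least $n^2/C(\tau)$ spins per cell.

**II. The modular torus.** If a lattice is improved to order $n$, its partition function on $L\times L$ cells is

$$Z_L=e^{f_0L^2}\,\frac12\sum_{\nu=2}^4\left|\frac{\vartheta_\nu(0|\tau)}{\eta(\tau)}\right|\left(1+O(L^{-2n})\right), \tag{4}$$

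where $f_0$ is the bulk term.

**III. Isotropy of the bare spin.** For $n\ge2$ and $\tau$ in the fundamental domain, lattices isotropic to order $n$ exist. Their minimal number of spins per cell lies between $n^4\operatorname{Im}\tau/C$ and $Cn^4\operatorname{Im}\tau$, with $C$ an absolute constant.

The constants in the error terms of (3) and (4) depend on the lattice.

Corrections like those in (2) go back to Au-Yang and Perk [7], and their origin in irrelevant operators is analyzed in [8]. Symanzik's program [9] cancels them by adding interactions of longer range, generally of both signs. Lattice geometries [10, 11] and spin operators [12] have also been optimized numerically. We know of no earlier construction that reaches arbitrary order with a planar nearest-neighbor ferromagnet, and of no earlier bounds on the cell size that this requires.

Sec. 2 sets up the geometry. Secs. 3 and 4 derive the long-distance expansion that we need as a tool, reduce improvement to a condition on power sums, and prove II. Sec. 5 solves this condition and proves I and III.

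## 2 Motivation and Geometric Background

### 2.1 Rhombic Lattices

The vertices of a tiling by unit rhombi are alternately spins and circumcenters. Each rhombus carries one bond, and its diagonals are $\ell$ and $\ell^*$. We put a spin at the origin. A cell with $V$ spins has at most $3V$ bonds by Euler's formula, so its area satisfies $|\Lambda|\le3V$.

A *track* is a chain of rhombi glued along parallel sides. Modulo $\Lambda$ there are finitely many classes of tracks. Class $j$ has a transverse side $a_j=e^{i\alpha_j}$ and a nonzero dual lattice vector $p_j$. The signed number of its tracks between $0$ and $x\in\Lambda$ is $\langle p_j,x\rangle=\operatorname{Re}(\bar p_jx)$. The pair $(p_j,a_j)$ is defined up to a common sign. We use two standard facts.

**(G1)** Any two vertices are joined by a path of rhombus sides that all lie in an open half plane [13]. This path crosses exactly the tracks that separate the two vertices. Since there are finitely many directions, its steps lie in a sector of opening $\pi-2\epsilon$, with $\epsilon>0$ depending only on the lattice.

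**(G2)** Whenever $p_j\wedge p_k\neq0$, the product $a_j\wedge a_k$ has the same sign [14]. Conversely, let a finite list $(p_j,a_j)$ have this property, with the $p_j$ dual to $\Lambda_0=\mathbb Z+\tau\mathbb Z$ and not all parallel. Then de Bruijn's dual of the line families $\langle p_j,y\rangle\in\mathbb Z+\text{const}_j$, with generic constants, is a rhombic tiling. Its periods are $\sum_j\langle p_j,y\rangle a_j$ for $y\in\Lambda_0$, and it has $\operatorname{Im}\tau\sum_{j<k}|p_j\wedge p_k|$ rhombi per cell.

### 2.2 Power Sums and the Affine Plane

For odd $m$, let $u_m$ be the sum of the $m$-th powers of the steps of a path. This sum vanishes around a rhombus, so it depends only on the endpoints. Also $u_{-m}=\bar u_m$. For a period $x$,

$$u_m(x)=\sum_j\langle p_j,x\rangle a_j^m=A_mx+B_m\bar x,\qquad A_1=1,\quad B_1=0. \tag{5}$$

Thus a lattice defines a whole sequence of affine maps of the plane. The choice of metric in [1] makes the first one conformal. We will show that

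$$\text{improved to order } n\iff B_m=0\quad\text{for odd } 3\le m\le 2n-1, \tag{6}$$

$$\text{isotropic to order } n\iff A_m=B_m=0\quad\text{for odd } 3\le m\le 2n-1. \tag{7}$$

On the uniform triangular lattice, $u_m=\sum_r n_rz_r^m$ with $\sum_r n_r=0$. The cubic equation satisfied by the $z_r$ gives $A_3=e_1^2-e_2$ and $B_3=e_1e_3$. Only the equilateral triangle has $e_1=0$, and there $B_5=e_3^2\ne0$.

Two spins per cell already do better. Let the horizontal steps of a square tiling alternate between $e^{\pm i\pi/6}$ and the vertical steps between $ie^{\pm i\pi/6}$. The spins form a square lattice with $\sinh2K=1$ on one family of bonds and $\sinh 2K=2\pm\sqrt3$ in a checkerboard pattern on the other. Here $\tau=i$, $u_3=0$ and $u_5=-x$. This model is improved to order 3, so the correction in (4) is $O(L^{-6})$.

## 3 Z-Invariance and the Pfaffian Identity

Join two spins by a path as in (G1), with steps $a=(a_1,\dots,a_{2N})$ rotated into the right half plane. By Z-invariance [2], their infinite-volume correlation is a positive symmetric function $g(a)$, invariant under rotations and reflections. It is given by [7, 15]

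$$g(a)=\frac{1}{\prod_{j<k}T_{jk}}\operatorname{Pf}\left[\frac2\pi\,\frac{\sqrt{a_ja_k}\,\log(a_j/a_k)}{a_j+a_k}\right],\qquad T_{jk}=\frac{a_j-a_k}{a_j+a_k}. \tag{8}$$

Coincident steps are treated by continuity.

To fix conventions we recall where (8) comes from. For $N=1$ it is the known bond energy. Perk's quadratic identity [16] reads

$$T_{12}T_{34}\,(g_{1234}\,g_\emptyset-g_{12}g_{34})=g_{13}g_{24}-g_{14}g_{23},$$

where subscripts list steps added to a common set. Take the alternating sum over the three pairings and use Schur's identity $\operatorname{Pf}T=\prod_{j<k}T_{jk}$. The result is the three-term Pfaffian recursion for $g\prod T_{jk}$, which gives (8) by induction.

We also need an integral form. Since

$$\frac{2\log(a_j/a_k)}{a_j+a_k}=\int_0^\infty\frac{(a_j-a_k)\,dy}{(y+a_j^2)(y+a_k^2)},$$

de Bruijn's formula [17] writes the Pfaffian as an integral of the determinant with columns $a_j/(y_i+a_j^2)$ and $1/(y_i+a_j^2)$. Clearing denominators reduces this determinant to Vandermonde factors, and

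$$g(a)=\frac{\prod_j\sqrt{a_j}\,\prod_{j<k}(a_j+a_k)}{\pi^NN!}\int_{\mathbb R_+^N}\frac{\prod_{i<l}(y_i-y_l)^2}{\prod_{i,j}(y_i+a_j^2)}\,d^Ny . \tag{9}$$

Now add two steps $b$ and $t$, with $b$ and the $a_j$ distinct, and continue in $t$. Define

$$h(t)=\frac{b-t}{\sqrt{bt}}\,g(a,b,t),\qquad P(t)=\prod_j(a_j+t),\qquad \mathcal B(t)=\frac{P(-t)}{P(t)} .$$

Expanding (8) along its last row shows that $h$ is $(b+t)/\mathcal B(t)$ times a linear combination of the functions $\log(v/t)/(v+t)$, with $v\in\{a_j,b\}$. The Pfaffian vanishes at $t=a_j$ and at $t=b$. So $h$ is holomorphic for $|\arg t|\le\pi$ and grows at most logarithmically at $0$ and $\infty$. As $t\to be^{\pm i\pi}$, the entry pairing $b$ with $t$ dominates and $g(a,b,t)\to g(a)$. Hence

$$h(b)=0,\qquad h(be^{\pm i\pi})=\mp2i\,g(a). \tag{10}$$

On the other hand, partial fractions in (9) give

$$h(t)=P(t)(b^2-t^2)\int_0^\infty\frac{\varrho(y)\,dy}{y+t^2}$$

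with $\varrho$ rational. Therefore $h=P(t)\,[r_1(t^2)\log t+r_2(t^2)]$ with $r_1,r_2$ rational, and

$$h(te^{i\pi})+h(te^{-i\pi})=2\mathcal B(t)\,h(t),\qquad t>0. \tag{11}$$

## 4 Riemann–Hilbert Solution

We solve (11) for large $N$ using Bessel parametrices, as in [18]. All estimates are uniform for steps with $|\arg a_j|\le\pi/2-\epsilon$.

Write $u_m=\sum_ja_j^m$, so that $|u_m|\le2N$ and $\operatorname{Re}u_{\pm1}\ge2N\sin\epsilon$. Let $\mathcal R$ be the ring of polynomials in $1/u_1$, in the ratios $u_m/u_1$ with $m>1$, and in their conjugates. Let $\mathcal R_k$ be its part homogeneous of degree $-k$. Elements of $\mathcal R_k$ are $O(N^{-k})$.

Fix a small $\delta$ depending on $\epsilon$. For $|t|<2\delta$ we have $\mathcal B=e^{-2\xi_0}$, and for $|t|>1/(2\delta)$ we have $\mathcal B=e^{-2\xi_\infty}$, where

$$\xi_0=\sum_{m>0\text{ odd}}\frac{u_{-m}t^m}{m},\qquad \xi_\infty=\sum_{m>0\text{ odd}}\frac{u_mt^{-m}}{m}.$$

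The even functions $\xi_0/t$ and $t\xi_\infty$ have modulus at most $3N$ and real part at least $N\sin\epsilon$. Near the segment $[\delta,1/\delta]$ we have $|\mathcal B|\le e^{-N/C}$.

Put $\mathcal K_\nu(\xi)=\sqrt{2\xi/\pi}\,e^\xi K_\nu(\xi)$. This function has an asymptotic series $1+O(1/\xi)$ in closed subsectors of $|\arg\xi|<3\pi/2$ [19]. Define the column vector

$$\mathbf k(t)=\begin{cases}\big(t^{1/2}\mathcal K_1(\xi_0),\ t^{-1/2}\mathcal K_0(\xi_0)\big)^T,&|t|<\delta,\\ \big(t^{1/2},\ t^{-1/2}\big)^T,&\delta<|t|<1/\delta,\\ \big(t^{1/2}\mathcal K_0(\xi_\infty),\ t^{-1/2}\mathcal K_1(\xi_\infty)\big)^T,&|t|>1/\delta.\end{cases}$$

Both $K_0(\xi)$ and $\xi K_1(\xi)$ have the form $(\text{even})\log\xi+(\text{even})$. Hence $\mathbf k$ solves (11) exactly in the two discs, with logarithmic growth. In the annulus it solves (11) with $\mathcal B$ replaced by zero.

For $0<\arg t<\pi$ and $z=t^2$, consider the row vector

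$$X(z)=\big(h(t),\,h(te^{-i\pi})\big)\,\big(\mathbf k(t),\,\mathbf k(te^{-i\pi})\big)^{-1}.$$

The matrix being inverted has determinant $2i$, by the Bessel Wronskian. By (11), $X$ has no jump across $z>0$ inside the discs, and its singularities at $0$ and $\infty$ are removable. Across the segment $[\delta^2,\delta^{-2}]$ its jump matrix is $1+O(e^{-N/C})$. Across the two circles its jump matrix is $1+O(1/N)$, with a complete expansion in $1/\xi_0$ or $1/\xi_\infty$. The $k$-th term of that expansion is meromorphic in $z$ and has Laurent coefficients in $\mathcal R_k$.

The jumps extend analytically off the contour with the same bounds, so the small-norm theorem [18] applies. There is a unique matrix $R(z)$ with these jumps and with $R(\infty)=1$. It has $\det R=1$ and a complete expansion $R\sim1+\sum_kR_k$, uniform in $z$. Each $R_k$ is found from the earlier ones by taking principal parts at $0$ and $\infty$. In the annulus it is therefore a Laurent polynomial with coefficients in $\mathcal R_k$.

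Liouville's theorem gives $X=X(\infty)R$. Thus $h$ is a constant linear combination of the two components of $R\mathbf k$. In the annulus write $R\mathbf k=(t^{1/2}\phi_1,\,t^{-1/2}\phi_2)^T$. The jump relation makes $\phi_1$ and $\phi_2$ holomorphic across $t>0$. The conditions (10), with $\det R=1$, fix the combination:

$$\frac{g(a,b,c)}{g(a)}=\frac{b\,\phi_1(b)\phi_2(c)-c\,\phi_2(b)\phi_1(c)}{b-c}. \tag{12}$$

The logarithm of (12) therefore has a uniform expansion $\Phi(b,c)=\sum_{k\ge1}\Phi_k$. Each $\Phi_k$ is a Laurent polynomial in $b,c$ with coefficients in $\mathcal R_k$. Cauchy's estimate covers the case of $b$ near $c$. Finally, $\det R=1$ gives $\Phi(b,-b)=0$ as a formal series.

### 4.1 Algebraic Derivation

We now sum these increments to obtain $\log g$.

We use one principle repeatedly: **an asymptotic identity between such series holds term by term.** To see this, repeat a fixed list $a$ many times. Each homogeneous term must then vanish at $u(a)$. For large $N$ any given finite set of the $u_m(a)$ is algebraically independent, since the Jacobian is of Vandermonde type. So each term vanishes identically.

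**The extreme coefficients.** Let $\omega(t)$ be $b\,\partial_b\Phi(b,-t)$ evaluated at $b=t$. By (12),

$$2\omega=\phi_1(t)\phi_2(-t)+t\phi_1'(t)\phi_2(-t)+t\phi_2'(t)\phi_1(-t)-1 .$$

In the outer disc $R=1+O(t^{-2})$. Matching across the outer circle shows that the $\mathcal R_k$ term of $\phi_i$ contains no power of $t$ above $t^k$. The coefficient of $t^k$ is obtained by putting $\phi_1=\mathcal K_0(\xi)$ and $\phi_2=\mathcal K_1(\xi)$ with $\xi=u_1/t$. The same statements then hold for $\omega$.

Using $K_0'=-K_1$, $(\xi K_1)'=-\xi K_0$, the Wronskian, and the series for $I_\nu K_\nu$ [19, Eq. 10.40.6], these top terms of $\omega$ sum to

$$\frac\xi2\Big[\mathcal K_0(\xi)\mathcal K_0(-\xi)+\mathcal K_1(\xi)\mathcal K_1(-\xi)-2\Big]=-\sum_{k\ge0}\frac{(2k+1)\gamma_k}{\xi^{2k+1}},\qquad \gamma_k=\frac{(2k+1)!!\,((2k-1)!!)^2}{8^{k+1}(k+1)!}. \tag{13}$$

In particular $\gamma_0=1/8$ and $\gamma_1=3/128$. These numbers are familiar from the Brézin–Gross–Witten model [20]. We only need that they are nonzero. Reflection symmetry says that $\omega$ changes sign under $t\to1/t$, $u_m\to u_{-m}$, which determines the lowest powers of $t$.

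**Integration.** Let $\nabla_{bc}$ be the Taylor-expanded increment under $u_m\to u_m+b^m+c^m$. Its leading term is $D_b+D_c$, where $D_b=\sum_mb^m\partial_m$ and $\partial_m=\partial/\partial u_m$. We claim that

$$\Phi(b,c)=\nabla_{bc}F,\qquad F=-\tfrac18\log(u_1u_{-1})+\sum_{k\ge1}F_k,\qquad F_k\in\mathcal R_k. \tag{14}$$

Suppose the terms of $F$ before order $k$ have been chosen so that $E=\Phi-\nabla F$ starts in $\mathcal R_{k+1}$. Since $g$ is symmetric, the series

$$E(b,c)+E(b',c')+\nabla_{bc}E(b',c')$$

is symmetric in all four variables. At lowest order this forces the leading term of $E$ to be $e(b)+e(c)$. Because $E(b,-b)=0$, the Laurent polynomial $e(b)=\sum_me_mb^m$ is odd.

At the next order, antisymmetrizing in the two pairs gives $D_be(b')=D_{b'}e(b)$. This says $\partial_me_l=\partial_le_m$.

For $k=0$ we have $te'(t)=-\frac18(t/u_1-t^{-1}/u_{-1})$ by (13), which gives the logarithm in (14). For $k\ge1$, Euler's relation shows that $F_k=-\frac1k\sum_mu_me_m$ satisfies $\partial_mF_k=e_m$.

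This $F_k$ lies in $\mathcal R$. Indeed, a component of positive degree in $u_1,u_3,\dots$ would have nonzero degree in $u_{-1},u_{-3},\dots$. It would then survive in some $e_m$ with $m<0$, contradicting $e_m\in\mathcal R$. The conjugate case is the same. This proves (14).

Now subtract from $\log g$ the terms of $F$ with $k<2n$. The difference changes by $O(N^{-2n-1})$ when two steps are added. Adding pairs $(1,1)$ indefinitely shows that it is within $O(N^{-2n})$ of a limit. The limit is independent of $a$, because $a$ can equally be added to a long list of 1's at a cost that tends to zero. Its value is fixed by the diagonal correlation [21],

$$g(1,\dots,1)=\mathcal C\,(2N)^{-1/4}\Big(1-\frac1{64N^2}+\dots\Big). \tag{15}$$

Rotation invariance of $g$ implies that each $F_k$ is invariant under $u_m\to e^{im\theta}u_m$. This holds first for small $\theta$, and then for all $\theta$ by analyticity. Taking $\theta=\pi$ shows that $F_k=0$ for odd $k$.

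Differentiating (14) in $b$ at $(b,c)=(t,-t)$ gives $\sum_mm\,t^m\partial_mF=\omega$. Together with (13), this yields the expansion

$$\log g=\log\mathcal C-\tfrac14\log|u_1|+\sum_{k=1}^{n-1}F_{2k}+O(|u_1|^{-2n}),\qquad F_{2k}=-2\gamma_k\operatorname{Re}\frac{u_{2k+1}}{u_1^{2k+1}}+\widetilde F_{2k}. \tag{16}$$

Here $\widetilde F_{2k}\in\mathcal R_{2k}$ is real, rotation invariant, and **depends only on the $u_m$ with $|m|\le2k-1$.** By rotation invariance, (16) holds in every direction. Comparison with (15) gives $\widetilde F_2=-1/(64|u_1|^2)$, which proves (2).

### 4.2 Matching to the CFT on $\mathbb R^2$

Suppose $B_m=0$ for $m\le2n-1$. Then the ratios $u_m/u_1$ in (16) are constant on $\Lambda$. Up to the error, $\langle s_0s_x\rangle$ is a sum of terms $x^{-p}\bar x^{-q}|x|^{-1/4}$ with $p,q\ge0$ and $p+q$ even. Each such term is a nonzero multiple of $\partial^p\bar\partial^q|x|^{-1/4}$. Hence

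$$\langle s_0s_x\rangle=W(\nabla)\,|x|^{-1/4}+O(|x|^{-2n-1/4}),$$

where $W$ is a real even polynomial with $W(0)=\mathcal C$.

Choose finitely many real weights on $\Lambda$ such that

$$\sum_vw_ve^{\langle v,\xi\rangle}=W(\xi)^{-1/2}+O(|\xi|^{2n}).$$

This is possible because, for a basis $x_1,x_2$ of $\Lambda$, polynomials in $e^{\langle x_i,\xi\rangle}-1$ realize any finite Taylor jet. Taylor's formula now gives (3).

Conversely, let $B_{2k+1}$ be the first nonzero coefficient, with $k<n$. Any smearing that satisfies (3) has $\sum w_v\ne0$, and it only shifts the $u_m$ by constants. At relative order $|x|^{-2k}$, the terms containing $B_{2k+1}$ give the angular harmonics $\pm(2k+2)$. Every other term is a multiple of $x^{-p}\bar x^{-q}$ with $p,q\ge0$ and $p+q=2k$, so its harmonic is at most $2k$ in modulus. Lattice directions are dense, so (3) fails. This proves (6).

If $u_3,\dots,u_{2n-1}$ vanish on $\Lambda$, rotation invariance makes each $F_{2k}$ with $k<n$ a multiple of $|x|^{-2k}$. Otherwise the first nonzero $u_{2k+1}$ contributes the harmonics $2k$ and $2k+2$, with amplitudes proportional to $A_{2k+1}$ and $B_{2k+1}$. Nothing else at that order depends on the angle. This proves (7).

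### 4.3 The Modular Torus

Let $Z_{00},Z_{10},Z_{01},Z_{11}$ be the high-temperature sums over the four $\mathbb Z_2$ homology classes. Let $\Delta^\sigma$ be the Laplacian with conductances $\ell^*/\ell$, twisted by one of the four sign characters $\sigma$.

Cimasoni [22] proved that the square of $Z_{00}-Z_{10}-Z_{01}-Z_{11}$, twisted by $\sigma$, equals $\det\Delta^\sigma$ times a factor $\text{const}^{L^2}$ that is independent of $\sigma$. The untwisted determinant vanishes, so $Z_{00}=Z_{10}+Z_{01}+Z_{11}$. The other three combinations are then positive and add up to twice the total. Therefore

$$Z_L=\tfrac12\,\text{const}^{L^2}\sum_{\sigma\ne1}(\det\Delta^\sigma)^{1/2},\qquad \det\Delta^\sigma=\prod_q\mathcal D(q).$$

The product runs over the $L^2$ momenta with $e^{i\langle q,Lx\rangle}=\sigma(x)$ for $x\in\Lambda$. The one-cell determinant $\mathcal D$ is analytic and positive, except for a nondegenerate quadratic zero at $q=0$.

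The discrete exponential $\prod(1+t\bar a)/(1-t\bar a)$, taken over the steps of a path, is harmonic [3, 23]. Under translation by $x\in\Lambda$ it is multiplied by $\exp\big(2\sum_{m>0}t^m\overline{u_m(x)}/m\big)$. Treating $q$ and $\bar q$ as independent variables, we conclude that $\mathcal D$ vanishes on the curve

$$q=-4i\sum_m\bar A_m\frac{t^m}m,\qquad \bar q=-4i\sum_m\bar B_m\frac{t^m}m .$$

By (6) this curve is $\bar q=\varphi(q)$ with $\varphi=O(q^{2n+1})$. Since $\mathcal D$ is real, it also vanishes on the conjugate curve. Near $q=0$ we therefore have $\mathcal D=U\,|\bar q-\varphi(q)|^2$ with $U$ analytic and positive, so

$$\log\mathcal D=\log U+\log|q|^2+2\operatorname{Re}\log\big(1-\varphi(q)/\bar q\big).$$

The derivatives of order $j$ of the last term are $O(|q|^{2n-j})$. A dyadic decomposition in $|q|$ then gives the Fourier coefficients of $\log\mathcal D$ as $-|\Lambda|/(\pi|x|^2)+O(|x|^{-2n-2})$. Poisson summation yields

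$$\log\det\Delta^\sigma=\text{const}\cdot L^2-\frac{|\Lambda|}\pi\sum_{x\in\Lambda\setminus0}\frac{\sigma(x)}{|x|^2}+O(L^{-2n}).$$

The conditionally convergent sum is taken with a Gaussian cutoff, which is allowed because $\log\mathcal D$ is integrable and is continuous at the sampled momenta. By Kronecker's second limit formula, the middle term equals $\log|\vartheta_\nu(0|\tau)/\eta(\tau)|^2$, with $\nu=2,3,4$ for the three characters. This proves II. The leading term is the classical one of Ferdinand and Fisher [24].

## 5 Optimal Improved Lattices

Conditions (6) and (7) are quadrature problems with integer weights. Our approach draws on the theory of equal-weight quadrature [25]. The extra difficulty here is that the weights are vectors, whose directions must respect (G2).

Both constructions correct an approximate solution by Graves' iteration [26]. Let $\mathcal E(\delta)$ be a linear functional on a finite-dimensional real normed space, depending smoothly on parameters $|\delta_J|\le\rho$. Suppose that fixed functionals $\mathcal A_J$ satisfy, for all $f$ and $\delta$,

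$$\sum_J|\mathcal A_J[f]|\ge\kappa\|f\|,\qquad \sum_J\big|\partial_J\mathcal E[f]-\mathcal A_J[f]\big|\le\frac\kappa2\|f\|,\qquad |\mathcal E(0)[f]|\le\frac{\kappa\rho}2\|f\|. \tag{17}$$

**Then $\mathcal E(\delta)=0$ for some $\delta$.** By duality, the first inequality lets us write any functional of norm $\varepsilon$ as $\sum_J\delta_J\mathcal A_J$ with $|\delta_J|\le\varepsilon/\kappa$. By the second, subtracting the correction that represents $\mathcal E$ at least halves its norm. By the third, the successive corrections stay in the allowed range.

### 5.1 The Triangular Lattice

In this subsection constants depend only on $\tau$. Choose a positively oriented basis $p_1,p_2$ of the dual of $\Lambda_0=\mathbb Z+\tau\mathbb Z$, and put $p_3=-p_1-p_2$.

Let $\chi$ be the Schwarz–Christoffel map from the unit disc onto the centered hexagon with sides $p_1,-p_3,p_2,-p_1,p_3,-p_2$, normalized by $\chi(0)=0$. It is odd. Let $I_r$ be the arc sent to the side $p_r$. On this arc $d\chi=p_r\,d\mu_r$, where $\mu_r$ is a probability measure with density $|\chi'|/|p_r|\ge1/C$. Cauchy's theorem gives

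$$\sum_rp_r\int z^m\,d\mu_r=0\qquad\text{for odd }m\ge1 . \tag{18}$$

Choose points $z_{r,j}$ in the interior of $I_r$, periodic in $j$ with period $Q$. Label the spins of the triangular graph by integer triples $(n_1,n_2,n_3)$ with sum $0$, and its faces by triples with sum $\pm1$. Place these so that raising $n_r$ from $j$ to $j+1$ is the step $z_{r,j}$.

The six arcs $I_1,-I_3,I_2,-I_1,I_3,-I_2$ occur in cyclic order. Hence we obtain a rhombic tiling in which every face is an acute triangle of circumradius one, and **all couplings (1) are ferromagnetic.**

The period labelled by $y\in\Lambda_0$ has $u_m=\sum_{r,j}\langle p_r,y\rangle z_{r,j}^m$, with $j$ running over one period. The lattice therefore has modulus $\tau$ and is improved to order $n$ provided that

$$\sum_{r=1}^3p_r\sum_{j=1}^Qz_{r,j}^m=0,\qquad m=1,3,\dots,2n-1 . \tag{19}$$

For an odd polynomial $f$ of degree less than $2n$, define

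$$\psi_r(\alpha)=\operatorname{Re}\big(p_rf(e^{i\alpha})\big),\qquad \|f\|=\sum_r\int_{I_r}|\psi_r'|\,d\alpha .$$

The key estimate is

$$\sum_r\int_{I_r}|\psi_r''|\,d\alpha\le Cn\|f\|. \tag{20}$$

To prove it, put $f_1=izf'(z)$, so that $\psi_r'=\operatorname{Re}(p_rf_1)$. The even function $iz\chi'f_1$ belongs to the Hardy space $H^1$ and vanishes at $0$. Its real part on $I_r$ is $|\chi'|\psi_r'/|p_r|$. We apply Schwarz's integral formula to it at a point with $|z|=1-1/(4n)$.

Let $d$ be the distance from a boundary point $\xi$ to the nearest prevertex. Let $\pi\beta<\pi$ be the largest exterior angle of the hexagon. The product formula for $\chi'$, together with $|\xi-z|\ge1/(4n)$, gives

$$\frac{|\chi'(\xi)|}{|\chi'(z)|\,|\xi-z|}\le C\,\frac{(1+|\xi-z|/d)^\beta}{|\xi-z|}\le Cn\Big(1+\frac1{nd}\Big)^\beta .$$

The maximum of $|f_1|$ on the unit circle is at most twice its maximum on the smaller circle. Splitting the Schwarz integral at $d=\varepsilon/n$ therefore gives

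$$\max|f_1|\le Cn\varepsilon^{-\beta}\|f\|+C\varepsilon^{1-\beta}\max|f_1| .$$

For small fixed $\varepsilon$ we get $\max|f_1|\le Cn\|f\|$. In particular $\|\cdot\|$ is a norm.

Next, $\psi_r'$ is a trigonometric polynomial of degree less than $2n$. So $\psi_r''=k_n*\psi_r'$, where $k_n$ is the derivative of a smooth reproducing kernel and $|k_n(\alpha)|\le Cn^2(1+n|\alpha|)^{-3}$. Separating the parts of the convolution inside and outside $I_r$ gives

$$\int_{I_r}|\psi_r''|\le Cn\int_{I_r}|\psi_r'|+C\max|f_1|\int|\alpha\,k_n(\alpha)|\,d\alpha\le C'n\|f\| .$$

This proves (20).

Now cut each $I_r$ into $Q$ pieces of equal $\mu_r$ mass and put one node inside each piece. Let $\mathcal E[f]$ be the sum of $\psi_r$ over all nodes, so that (19) is the statement $\mathcal E=0$. By (18), $|\mathcal E[f]|$ is at most the sum of the oscillations of $\psi_r$ on the pieces, which is at most $\|f\|$.

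Also cut each $I_r$ into $M$ arcs $J$ of equal length. By (20) we can take $M\le Cn$ so large that

$$\sum_J|J|\int_J|\psi_r''|\le\tfrac15\|f\| .$$

The densities are bounded below. So for some $Q\le CM$, the middle half of every $J$ contains at least 13 nodes. Shift 13 of them by $\delta_J|J|$, with $|\delta_J|\le1/5$, and set $\mathcal A_J[f]=13\int_J\psi_r'$. The shifted nodes stay inside $J$, and

$$\sum_J|\mathcal A_J[f]|\ge\tfrac{52}5\|f\|,\qquad \sum_J|\partial_J\mathcal E[f]-\mathcal A_J[f]|\le\tfrac{13}5\|f\| .$$

Thus (17) holds with $\kappa=52/5$ and $\rho=1/5$. This solves (19) with $Q\le Cn$ and proves the existence part of I.

### 5.2 Isotropic Lattices

In this subsection constants are absolute. Put $M=13n$, $\theta_r=\pi r/M$ and $\beta=\pi/(4M)$. Start from a centered regular $2M$-gon with sides $p_r^0=\lambda e^{i\theta_r}$.

For $\tau$ in the fundamental domain, the dual of $\Lambda_0$ has covering radius less than one. Round the vertices to this dual lattice, keeping central symmetry. The new sides are

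$$p_r=p_r^0+d_{r+1}-d_r,\qquad |d_r|\le1,\quad d_{r+M}=-d_r .$$

For $0\le r<M$, use each $p_r$ twice, with the angles

$$\alpha_{r\pm}=\theta_r\pm\beta+\delta_{r\pm}/M,\qquad |\delta_{r\pm}|\le\rho<\pi/4 .$$

Let $J_r$ be the interval of length $\pi/M$ centered at $\theta_r$. For $\lambda\ge2M$, both $\arg p_r$ and $\alpha_{r\pm}$ lie inside $J_r$. So (G2) gives a rhombic tiling. Its periods send spins to spins, because each $p_r$ occurs twice.

For a complex trigonometric polynomial $f$ with odd frequencies $|m|<2n$, define

$$\mathcal E[f]=\sum_{r,\pm}\langle p_r,f(\alpha_{r\pm})\rangle-\sum_{r,\pm}\langle p_r^0,f(\theta_r\pm\beta)\rangle .$$

If $\mathcal E=0$, summing a geometric series gives

$$\sum_{r,\pm}\bar p_re^{im\alpha_{r\pm}}=2\lambda M\cos\beta\;\delta_{m,1}\qquad\text{for odd }|m|<2n .$$

By (5), the tiling then has modulus $\tau$ and satisfies (7).

Write $e^{-i\alpha}f'(\alpha)=X+iY$ and use the norm

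$$\|f\|=\int_0^\pi\big(|X|+|Y|/M\big)\,d\alpha .$$

The functions $X$ and $Y$ are real $\pi$-periodic trigonometric polynomials of degree at most $2n$. Any such polynomial $T$ satisfies Bernstein's inequality $\|T'\|_1\le2n\|T\|_1$ on $[0,\pi]$. Since $M=13n$, it follows that

$$\frac M{2\pi}\|T\|_1\le\sum_r\min_{J_r}|T|\le\sum_r\max_{J_r}|T|\le M\|T\|_1 . \tag{21}$$

Take

$$\mathcal A_{r\pm}[f]=\frac1M\langle p_r^0,f'(\theta_r\pm\beta)\rangle=\frac\lambda M\big(X\cos\beta\mp Y\sin\beta\big)(\theta_r\pm\beta).$$

We check the three conditions in (17).

1. By (21), the inequality $|s-t|+|s+t|\ge|s|+|t|$, and $\sin\beta\ge1/(2M)$, we have $\sum|\mathcal A_{r\pm}[f]|\ge\lambda\|f\|/(4\pi)$.

2. On $J_r$ we have $|\langle p_r^0,f''\rangle|\le\lambda\big(|X'|+|X|+|Y|+\tfrac\pi{2M}|Y'|\big)$, and $|p_r-p_r^0|\le2$. So (21) and Bernstein's inequality give $\sum|\partial_{r\pm}\mathcal E[f]-\mathcal A_{r\pm}[f]|\le(4M+C\rho\lambda)\|f\|$.

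3. Summation by parts in $r$ gives $|\mathcal E(0)[f]|\le2\int_0^\pi|f'|\le2M\|f\|$.

Choose $\rho$ small and then $\lambda=C'M$ with $C'$ large. Then (17) holds with $\kappa=\lambda/(4\pi)$. By (G2) the cell has $O(M^2\lambda^2\operatorname{Im}\tau)=O(n^4\operatorname{Im}\tau)$ rhombi, and no more spins than rhombi. This proves the existence part of III.

### 5.3 Lower Bounds on the Unit Cell

**Improved lattices.** We first show that consecutive angles $\alpha_j$, taken modulo $\pi$, are at most $\pi/n$ apart. The argument adapts Sheil-Small's treatment of harmonic maps onto polygons [27]. For any nonzero $x\in\mathbb C$, put

$$U_x(z)=\sum_j\frac{\langle p_j,x\rangle\,a_j}{1-a_j^2z}=xH(z)+\bar xG(z).$$

By (5) and (6), $H(0)=1$ and $G=O(z^n)$.

The signs of the $\langle p_j,x\rangle$ agree with those of some period. So by (G1), after a rotation and a choice of orientations, the nonzero terms have $\langle p_j,x\rangle>0$ and $\cos\alpha_j>0$. The identity

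$$\frac{a(1+z)}{1-a^2z}=\cos\alpha\,\frac{1+a^2z}{1-a^2z}+i\sin\alpha$$

then shows that $U_x$ has no zero in the unit disc. This holds for every $x$, so $|G|<|H|$ in the disc.

On the circle $z=e^{-2i\alpha}$,

$$U_x=\frac{ie^{i\alpha}}2\sum_j\frac{\langle p_j,x\rangle}{\sin(\alpha_j-\alpha)}, \tag{22}$$

and therefore $|G|=|H|$ there. Thus $G/H$ is a finite Blaschke product with a zero of order at least $n$ at the origin. Its argument turns at a speed of at least $2n$ in $\alpha$.

Now let $\alpha$ run through a gap between consecutive angles. Orient the tracks so that $\alpha<\alpha_1\le\alpha_j<\alpha+\pi$. By (G2), $p_1\wedge p_j\ge0$ for all $j$. So (22) is nonzero throughout the gap for $x=ip_1$, and $G/H$ omits the value $-x/\bar x$ there. The gap therefore has length at most $\pi/n$.

Let $x_1$ and $x_2=\tau x_1$ generate $\Lambda$. Let $\varphi_1,\varphi_2$ be the axes of the half planes given by (G1) for these two periods. Every class $j$ is crossed by at least one $x_i$, and it then contributes at least $|\cos(\alpha_j-\varphi_i)|$ to $|x_i|$.

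Both cosines are at least $\sin(\pi/8)$ in modulus on some arc of length $\pi/4$. This arc contains at least $\lfloor n/4\rfloor$ of the angles $\alpha_j$. Hence

$$(1+|\tau|)\,|x_1|\ge\lfloor n/4\rfloor\sin(\pi/8).$$

Since $3V\ge|x_1|^2\operatorname{Im}\tau$ and $V\ge1$, we get $V\ge n^2/C(\tau)$. This completes I.

**Isotropic lattices.** Here we adapt Bernstein's argument for equal-weight quadrature [25]. Rotate the steps of a nonzero period $x$ so that their angles lie in $(0,\pi)$. Put $\varrho=\sum\sin\alpha_j\le|x|$, with the sum taken over steps. For each step, place the mass $\frac12\sin\alpha_j$ at both points $\pm\cos\alpha_j$, and call the resulting measure $\mu$.

By (7), $\sum\sin m\alpha_j=0$ for odd $3\le m\le2n-1$. So $\mu$ annihilates the Chebyshev polynomials of the second kind $\mathsf U_1,\dots,\mathsf U_{2n-1}$. It therefore has the same moments as $\frac{2\varrho}\pi\sqrt{1-y^2}\,dy$ through degree $2n-1$. With $\theta=\pi/(n+1)$, the Gauss nodes of this measure are $y_k=\cos k\theta$ and the weights are $\frac{2\varrho}{n+1}\sin^2k\theta$.

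The polynomial $\mathsf U_n^2/[(y-y_1)(y-y_2)]$ has integral zero and is nonnegative outside $[y_2,y_1]$. If $\mu$ had no atom in that interval, it would be carried by $y_3,\dots,y_n$. This is impossible, because $\prod_{k\ge3}(y-y_k)^2$ has positive integral. So $\mu$ has an atom in $[y_2,y_1]$, and its mass is at least $\frac12\sin\theta$.

The Chebyshev–Markov–Stieltjes inequality [28] bounds $\mu([y_2,1])$ by the sum of the first two Gauss weights. Thus

$$\frac12\sin\theta\le\frac{10\varrho}{n+1}\sin^2\theta,\qquad\text{so}\qquad |x|\ge\frac{(n+1)^2}{20\pi}.$$

Taking $x=x_1$ gives

$$V\ge\frac{(n+1)^4\operatorname{Im}\tau}{1200\,\pi^2},$$

which completes III.

## 6 Conclusion

The metric of [1] makes the first of the affine maps $u_1,u_3,u_5,\dots$ conformal. Making the first $n$ of them conformal removes the lattice corrections below order $2n$ from the torus partition function and from the smeared spin correlation. This can be done at every modular parameter on the triangular graph, with an optimal cell of order $n^2$ spins. Making the higher maps vanish renders the bare correlation isotropic as well, with an optimal cell of order $n^4$ spins. All of these models are nearest-neighbor ferromagnets, so the usual cluster algorithms apply to them.

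The results have two limits. The lower bounds hold for lattices obeying (1), and we do not know whether other critical ferromagnets can reach the same order with smaller cells. Also, we have treated the partition function on the torus and the two-point function in the plane, at separations in $\Lambda$. Higher correlations, and the curved surfaces of [10], remain to be studied.
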